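\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\asym}{\operatorname{ASym}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Halved monotone triangles with partially prescribed bottom row]
{An operator formula for the number of halved monotone triangles with
partially prescribed bottom row}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer's operator formula counts halved monotone triangles whose bottom row is
completely prescribed. We extend it, together with H\"ongesberg's weighted
version, to triangles in which only the last $r$ entries of the bottom row are
prescribed, while the remaining diagonals end freely on a staircase. The
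formulas hold for every $r$ and every number of rows. The case $r=0$ gives a
product formula for the number of vertically symmetric alternating sign
trapezoids. It also proves the conjecture of Ayyer, Behrend and Fischer that the
number of $-1$s has the same distribution on vertically symmetric alternating
sign triangles as on vertically symmetric alternating sign matrices.
\end{abstract}

\maketitle

\section{Introduction}

Operator formulas were introduced into the theory of alternating sign matrices
by Fischer, first for monotone triangles~\cite{F06} and then for halved monotone
triangles~\cite{F09}, which generalize vertically symmetric alternating sign
matrices. In both formulas the whole bottom row has to be fixed. The alternating
sign triangles of Ayyer, Behrend and Fischer~\cite{ABF} and the more general
alternating sign trapezoids~\cite{F19b} are of a different nature, because they
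have a free boundary. In this article we show that, in the vertically symmetric
setting, the fixed and the free boundary are the two extreme cases of one
operator formula.

The closest earlier work is due to H\"ongesberg~\cite{H}. He added to the
formula of~\cite{F09} a weight that counts the $-1$s, and he allowed truncated
diagonals, with the length and the last entry of each diagonal prescribed.
Summing over these data, he expressed the generating function of vertically
symmetric alternating sign trapezoids as a multiple constant term, as a step
towards the conjecture that we prove in Theorem~\ref{trap}. For a completely
prescribed boundary there is also Motegi's formula~\cite{M} for the six-vertex
model with a reflecting end. Another kind of free boundary, the top row of an
ordinary monotone trapezoid, is treated in~\cite{FH2}.

We begin with the definitions. A {\it halved monotone triangle} with $n$ rows is
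an array of integers $(a_{i,j})_{1\le i\le n,\,1\le j\le\lceil i/2\rceil}$ in
which the inequalities $a_{i+1,j}\le a_{i,j}$, $a_{i,j}\le a_{i+1,j+1}$ and
$a_{i,j}<a_{i,j+1}$ hold whenever both entries exist. Its $j$-th {\it diagonal}
consists of the entries with second index $j$. For an integer $d$, we call the
triangle {\it $d$-frozen} if
$$
a_{i,j}<d-n+i\quad\text{implies that $a_{i-1,j}$ exists and is equal to $a_{i,j}$.}
$$
Equivalently, for every $i$, rows $i-1$ and $i$ contain the same integers below
$d-n+i$, row $0$ being empty. In the language of matrices, all entries to the
left of a staircase are zero. The following triangle is $5$-frozen.
$$
\begin{array}{ccccc}
 & & & &4\\
 & & &2& \\
 & &2& &6\\
 &2& &5& \\
2& &5& &7
\end{array}
$$

Throughout, $m=\lceil n/2\rceil$, and $\eps=0$ if $n$ is odd and $\eps=1$ if $n$
is even. Fix integers
$$
0\le r\le m,\qquad s=m-r,\qquad d\le x,\qquad d<k_1<\dots<k_r\le x.
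$$
Let $\gamma(n,x,d;k_1,\dots,k_r)$ be the number of $d$-frozen halved monotone
triangles with $n$ rows and no entry greater than $x$, such that the entries of
the bottom row that exceed $d$ are precisely $k_1,\dots,k_r$. The first $s$
entries of the bottom row are not prescribed. If $r=m$, then all entries exceed
$d$ and being $d$-frozen is no restriction, so we have the problem solved
in~\cite{F09}.

We write $E_k f(k)=f(k+1)$ and $\Delta_k=E_k-\id$. A rational function of shift
operators whose denominator does not vanish at $(1,\dots,1)$ is expanded as a
power series in the difference operators. It then acts on each polynomial as a
finite sum. Let $g_0(u)=1$ and $g_i(u)=\frac{u}{i}\binom{u-i-1}{i-1}$ for
$i\ge1$. For integers $\mu\ge0$ and $0\le t\le j$, let
\begin{equation}\label{beta}
\beta_{j,t}(\mu)=4^t\,\frac{2N+1-3t}{2N+1}\binom{N+\frac12}{t}
\frac{\binom{j}{t}\binom{N-j}{t}}{\binom{2j}{t}\binom{2N-2j}{t}},
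\qquad\text{where } N=\mu+3j.
\end{equation}
Empty products and empty determinants are $1$. Our main result is as follows.

\begin{theo}\label{main}
Let $\mu=x-d+r+1-\eps$ and
$$
\psi_e(k)=\sum_{t=0}^{\lceil e/2\rceil}\beta_{\lceil e/2\rceil,t}(\mu)\,
g_{e-t}(d-r-1-k).
$$
Then $\gamma(n,x,d;k_1,\dots,k_r)$ is equal to
\begin{multline*}
(-1)^{rs}\prod_{1\le j\le\lfloor n/2\rfloor-r}\beta_{j,j}(\mu)\;
\prod_{q=1}^r(E_{k_q}+E_{k_q}^{-1}-\id)^{-1}\\
\times\Bigg(\prod_{1\le p<q\le r}(\id+E_{k_q}\Delta_{k_p})^{-1}E_{k_p}
(\id+E_{k_q}^{-1}\Delta_{k_p})^{-1}\Bigg)
\det_{1\le i,j\le r}\psi_{n+1-2j}(k_i).
\end{multline*}
\end{theo}

The operator and the size of the determinant depend only on $r$, however many
diagonals are free. For example, $\gamma(3,x,3;k)=1+(k-1)(2x-k)/2$ and
$\gamma(5,7,5;6,7)=143$.

We deduce Theorem~\ref{main} from a formula that includes the two weights
of~\cite{H}. An entry above the bottom row is {\it special} if its value does
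not occur in the next row. In a $d$-frozen triangle, a diagonal with bottom
entry $d-e$, where $e\ge0$, has at least $e+1$ entries equal to $d-e$. We call
it {\it long} if it has at least $e+2$ such entries. Let
$\gamma_{P,Q}(n,x,d;k_1,\dots,k_r)$ be the sum of
$$
P^{\#\text{ long diagonals}}\,Q^{\#\text{ special entries}}
$$
over the triangles counted by $\gamma(n,x,d;k_1,\dots,k_r)$. The triangle
displayed above has weight $PQ^2$. We set $c=Q-1$, $w=2-Q$ and
\begin{align*}
z(X)&=X-2+X^{-1}, & A(X)&=(X^{-1}-1)(X^{-1}+c),\\
V(X,Y)&=1+XY-wX, & W(X,Y)&=V(X,Y)(X^{-1}+Y^{-1}-w),\\
K(X,Y)&=Q-(1-X)(1-Y), & U(X,Y)&=Q^{-2}K(X,Y)K(X,Y^{-1}),\\
I(X,Y)&=U(X,Y)U(X^{-1},Y), & \phi_e(k)&=\binom{x-k+\lceil e/2\rceil}{e},
\end{align*}
with $\phi_e=0$ for $e<0$.

\begin{theo}\label{weighted}
Let $\chi_j(k)=(\id+cE_k)^{\eps}\phi_{n+1-2j}(k)$. Then
$\gamma_{P,Q}(n,x,d;k_1,\dots,k_r)$ is the value at $l_1=\dots=l_s=d$ of
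\begin{multline*}
Q^{-s}\prod_{q=1}^r\frac{Q}{Q+z(E_{k_q})}
\prod_{1\le p<q\le r}\frac{W(E_{k_p},E_{k_q})}{I(E_{k_p},E_{k_q})}
\prod_{p=1}^s\prod_{q=1}^r\frac{W(E_{l_p},E_{k_q})}{U(E_{l_p},E_{k_q})}\\
\times\det\begin{pmatrix}
\big((PE_{l_i}^{-1}+Q-P)\,A(E_{l_i})^{s-i}\chi_j(l_i)\big)_{1\le i\le s,\;1\le j\le m}\\[1mm]
\big(\chi_j(k_i)\big)_{1\le i\le r,\;1\le j\le m}
\end{pmatrix}.
\end{multline*}
\end{theo}

Let us explain how the earlier formulas are recovered. As a polynomial in
$x+\frac{1+\eps}2-k$, the function $\phi_{n+1-2j}$ has the parity of $\eps$ and
leading coefficient $1/(n+1-2j)!$. So the Vandermonde determinant gives
\begin{equation}\label{Dn}
D_n:=\det_{1\le i,j\le m}\phi_{n+1-2j}(k_i)
=\prod_{i=1}^m\frac{(x+1-k_i)^{\eps}}{(n+1-2i)!}
\prod_{i<j}(k_j-k_i)(2x+1+\eps-k_i-k_j).
\end{equation}
If $r=m$, then the factors $Q/(Q+z)$ and $1/I$ can be omitted by
Lemma~\ref{invariant} below, and what remains of Theorem~\ref{weighted} is
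\begin{equation}\label{Fn}
F_n(k_1,\dots,k_m):=\prod_{1\le p<q\le m}W(E_{k_p},E_{k_q})
\prod_{i=1}^m(\id+cE_{k_i})^{\eps}\,D_n .
\end{equation}
For $Q=1$ this is \cite[Theorem~1]{F09}. For general $Q$ it is
\cite[Theorem~3.1]{H}, once a monomial in the shift operators is absorbed into
the product.

We turn to the other extreme, $r=0$. For $\ell\ge2$, an {\it
$(h,\ell)$-alternating sign trapezoid} is an array with entries $0,\pm1$ and $h$
centered rows of lengths $2h+\ell-2,\dots,\ell+2,\ell$. The non-zero entries
alternate in each row and column, the topmost non-zero entry of a column is $1$,
all row sums are $1$, and the central $\ell-2$ columns have sum $0$. Vertical
symmetry is possible only if $h$ is even and $\ell$ is odd. An {\it alternating
sign triangle} of order $h+1$ is an $(h,3)$-alternating sign trapezoid with a
single $1$ appended as a last row. We write $[t^i]$ for the coefficient of $t^i$.

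\begin{theo}\label{trap}
Let $m\ge1$, let $\ell\ge3$ be odd, and let $\mu=(\ell-1)/2$.
\begin{enumerate}
\item The number of vertically symmetric $(2m,\ell)$-alternating sign trapezoids
is $\prod_{j=1}^{m-1}\beta_{j,j}(\mu)$.
\item Let $Q$ mark the $-1$s to the left of the central column, and let $P$ mark
the columns there that have sum $1$ and bottom entry $0$. The generating
function of these trapezoids is
$$
Q^{-m}\det_{0\le i,j\le m-1}
\Big([t^{2j-i}]\,(1+t)^{\mu-1+j}(Q+Pt)(Q+t)^i\Big).
$$
\item The number of $-1$s has the same generating function on vertically
symmetric alternating sign triangles of order $2m+1$ as on vertically symmetric
$(2m+1)\times(2m+1)$ alternating sign matrices.
\end{enumerate}
\end{theo}

Part (3) was conjectured in~\cite{ABF}; see also the introduction of~\cite{H}.
We know of no earlier proof. The numbers in (1) are $1,3,26,646,\dots$ for
$\ell=3$ and $1,4,50,1862,\dots$ for $\ell=5$.

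The simple shape of Theorem~\ref{main} is due to a cancellation. In
Theorem~\ref{weighted}, the operator couples the free diagonals to the
prescribed ones through the quotient $W(X,Y)/U(X,Y)$. For $Q=1$ this quotient is
$X^{-1}$, and the coupling disappears.

\medskip

In Section~\ref{rec} we solve the recursion for triangles in which the ends of
the diagonals are given. Section~\ref{tools} contains the two lemmas needed to
sum over these ends, and Theorem~\ref{weighted} is derived in
Section~\ref{derivation}. The main point there is that, modulo operators that
annihilate $D_n$, the interaction among the free diagonals reduces to a
Vandermonde product. In Section~\ref{evaluation} we triangularize the resulting
determinant and prove Theorem~\ref{main}. Theorem~\ref{trap} is proved in
Section~\ref{trapezoids}.

\section{A recursion and triangles with constant diagonal ends}\label{rec}

The results of this section are known in substance. Lemma~\ref{row} is a
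weighted form of the summation used in~\cite{F16}, and Lemma~\ref{tree} is a
form of \cite[Theorems~3.1 and~3.2]{H}. We include proofs, which also cover the
degenerate cases that occur later.

For $k_1<\dots<k_{h+1}$, we define
$$
\sum_{(l_1,\dots,l_h)}^{(k_1,\dots,k_{h+1})}f(l_1,\dots,l_h)
=\sum_{\substack{l_1<\dots<l_h\\ k_i\le l_i\le k_{i+1}}}
Q^{\#\{i\,:\,k_i<l_i<k_{i+1}\}}f(l_1,\dots,l_h).
$$

\begin{lem}\label{row}
Let $H(l_1,\dots,l_h)$ be a polynomial such that, for $1\le i<h$, the polynomial
$V(E_{l_{i+1}},E_{l_i})H$ vanishes for $l_i=l_{i+1}$. Then
\begin{multline*}
\sum_{(l_1,\dots,l_h)}^{(k_1,\dots,k_{h+1})}\prod_{i=1}^h(\id-E_{l_i})\,H\\
=\sum_{j=1}^{h+1}(-1)^{h+1-j}\prod_{i<j}(\id+cE_{k_i})\prod_{i>j}(c+E_{k_i})\,
H(k_1,\dots,\widehat{k_j},\dots,k_{h+1}).
\end{multline*}
If, in addition, $H$ vanishes for $l_h=k_{h+1}$, then the sum of those terms on
the left that have $l_h<k_{h+1}$ is $\prod_{i=1}^h(\id+cE_{k_i})H(k_1,\dots,k_h)$.
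\end{lem}

{\it Proof.} Split the range of $l_i$ into its two end points and its interior.
The sum over the interior telescopes, so the weighted sum of $(\id-E)f(l_i)$ is
$$
\big((\id-E)f\big)(k_i)+Q\,(Ef)(k_i)-Q\,f(k_{i+1})+\big((\id-E)f\big)(k_{i+1}).
$$
We say that the first two terms are of type $L$ and the last two of type $R$.
The operators of type $L$ add up to $\id+cE$, and those of type $R$ to $-(c+E)$.
The condition $l_i<l_{i+1}$ only forbids combining the last term for $l_i$ with
the first term for $l_{i+1}$.

Group the terms of the multiple sum according to their word of types in
$\{L,R\}^h$. Distinct occurrences of the factor $RL$ in a word do not overlap.
An occurrence in positions $i,i+1$ contributes the operator
$$
-(c+E_{l_i})(\id+cE_{l_{i+1}})-(\id-E_{l_i})(\id-E_{l_{i+1}})
=-Q\,V(E_{l_{i+1}},E_{l_i}),
$$
followed by evaluation at $l_i=l_{i+1}=k_{i+1}$. Such a word therefore
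contributes zero. The remaining words are $L^{j-1}R^{h+1-j}$, and they give the
first assertion. In the second assertion, type $R$ in the last position consists
only of the term $-Qf(k_{h+1})$, which vanishes. So only $L^h$ remains. \qed

\medskip

Let $y(X)=(1-X)/(1+cX)$, and recall the polynomial $F_n$ from \eqref{Fn}.

\begin{lem}\label{tree}
Let $k_1<\dots<k_m\le x$ and $e_1\ge\dots\ge e_m\ge0$. Consider the halved
monotone triangles with $n$ rows and no entry greater than $x$ in which, for
every $j$, the entries $a_{n,j},a_{n-1,j},\dots,a_{n-e_j,j}$ exist and are equal
to $k_j$. Their generating function with respect to the number of special
entries is
$$
\prod_{j=1}^m y(E_{k_j})^{e_j}\,F_n(k_1,\dots,k_m).
$$
\end{lem}

{\it Proof.} We use induction on $n$. The case $n=1$ is clear, as $F_1=1$. Let
$n\ge2$, let $h=\lfloor n/2\rfloor$ be the length of row $n-1$, and put
$$
H(l_1,\dots,l_h)=\prod_{1\le p<q\le h}W(E_{l_p},E_{l_q})
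\prod_{i=1}^h(c+E_{l_i}^{-1})^{1-\eps}\det_{1\le i,j\le h}\phi_{n+1-2j}(l_i).
$$
Pascal's rule gives
\begin{equation}\label{pascal}
(\id-E)\phi_{2j+1}=\phi_{2j},\qquad(\id-E)\phi_{2j}=E\phi_{2j-1},\qquad
z(E)\phi_e=\phi_{e-2},
\end{equation}
and hence $\prod_i(\id-E_{l_i})H=F_{n-1}$. The product
$V(X_{i+1},X_i)\prod_{p<q}W(X_p,X_q)$ is symmetric in $X_i$ and $X_{i+1}$. So
$V(E_{l_{i+1}},E_{l_i})H$ is antisymmetric in $l_i$ and $l_{i+1}$, and $H$
satisfies the hypothesis of Lemma~\ref{row}.

Suppose that $n$ is even. The determinant in $H$ changes sign under
$l_h\mapsto2x+2-l_h$, and so does $H$, because $W(X,Y)=W(X,Y^{-1})$. Thus $H$
vanishes for $l_h=x+1$. Moreover,
\begin{equation}\label{even}
F_n=\prod_{i=1}^m(\id+cE_{k_i})\,H(k_1,\dots,k_m).
\end{equation}
Suppose that $n$ is odd. We expand $D_n$ along its last column, which consists
of $1$s. The $j$-th minor does not involve $k_j$, so $E_{k_j}$ acts on it as the
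identity. Since $W(X,1)=(1+cX)(c+X^{-1})$ and $W(1,X)=(c+X)(c+X^{-1})$, we get
\begin{equation}\label{odd}
F_n=\sum_{j=1}^m(-1)^{m-j}\prod_{i<j}(\id+cE_{k_i})\prod_{i>j}(c+E_{k_i})\,
H(k_1,\dots,\widehat{k_j},\dots,k_m).
\end{equation}
Note that $y(E_{k_j})$ annihilates the $j$-th summand.

Let $f$ be the number of positive $e_j$. If $f>h$, then $n$ is odd and $f=m$.
In this case there is no triangle, and the formula gives zero by \eqref{odd}.
If $f\le h$, then row $n-1$ has the form $(k_1,\dots,k_f,l_{f+1},\dots,l_h)$.
By induction, the first $n-1$ rows have the generating function
$$
\prod_{j\le f}y(E_{k_j})^{e_j-1}F_{n-1}(k_1,\dots,k_f,l_{f+1},\dots,l_h)
=\prod_{i>f}(\id-E_{l_i})\,H',
$$
where
$$
H'=\prod_{j\le f}y(E_{k_j})^{e_j}(\id+cE_{k_j})\,H(k_1,\dots,k_f,l_{f+1},\dots,l_h).
$$
We apply Lemma~\ref{row} to $H'$ as a polynomial in $l_{f+1},\dots,l_h$. For
even $n$ we use its second assertion with $k_{h+1}=x+1$, and conclude by
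\eqref{even}. For odd $n$, its first assertion yields the image under
$\prod_j y(E_{k_j})^{e_j}$ of the summands of \eqref{odd} with $j>f$. This
operator annihilates the other summands. \qed

\section{Operators that act trivially, and an antisymmetrizer}\label{tools}

Let $\mathcal R$ be the ring of formal power series in $X_1-1,\dots,X_m-1$ over
$\mathbb Q[P,Q,Q^{-1}]$. It acts on polynomials in $m$ variables, $X_i$ being
the shift in the $i$-th variable. We write $f\equiv g$ if $f-g$ annihilates
$D_n$. This is a congruence modulo an ideal, so we may multiply congruences and
divide them by units. We abbreviate $z_p=z(X_p)$, $A_p=A(X_p)$,
$U_{pq}=U(X_p,X_q)$ and so on, and we set
$\overline K_{pq}=K(X_p^{-1},X_q^{-1})$. All of $K_{pq}$, $\overline K_{pq}$,
$U_{pq}$ and $I_{pq}$ are units.

The principle behind the next lemma is used in~\cite{F09} to remove inverse
operators from the final formula. For us it is important that the coefficients
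may themselves be operators.

\begin{lem}\label{invariant}
If $f$ is a symmetric polynomial in $m$ indeterminates with coefficients in
$\mathcal R$, then $f(z_1,\dots,z_m)\equiv f(0,\dots,0)$. In particular, for
each $i$,
\begin{equation}\label{trivial}
\prod_{q=1}^m\Big(1+\frac{z_q}{Q}\Big)\equiv\prod_{q=1}^mU_{iq}
\equiv\prod_{q=1}^mI_{iq}\equiv\prod_{1\le p<q\le m}I_{pq}\equiv1.
\end{equation}
\end{lem}

{\it Proof.} Let $h\ge1$. By \eqref{pascal}, $(z_1^h+\dots+z_m^h)D_n$ is the sum
over $j$ of the determinants obtained from $D_n$ by replacing $\phi_{n+1-2j}$
with $\phi_{n+1-2j-2h}$ in the $j$-th column. Each of these has a repeated
column or a zero column. The power sums generate the symmetric polynomials, and
the first assertion follows.

The function $U(X,Y)$ is a Laurent polynomial that is invariant under
$Y\mapsto Y^{-1}$, and $U(X,1)=1$. So it is a polynomial in $z(Y)$ with constant
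term $1$, and the same holds for $I(X,Y)$. Finally, $Q^4I(X,Y)$ is the product
of the four factors $K(X^{\pm1},Y^{\pm1})$. Hence $I(X,Y)$ is a symmetric
polynomial in $z(X)$ and $z(Y)$, and \eqref{trivial} follows. \qed

\medskip

We write $\asym_s f=\sum_{\sigma\in\mathcal S_s}\sgn\sigma\cdot\sigma f$, where
$\sigma$ permutes $X_1,\dots,X_s$, and we put $\eta_p=y(X_p)/X_p$. Up to a change
of variables, the following identity is due to Fischer~\cite{F19a} for $Q=1$ and
to H\"ongesberg~\cite{H} in general. We give a short proof.

\begin{lem}\label{littlewood}
We have
$$
\asym_s\Bigg[\prod_{1\le p<q\le s}V_{pq}
\sum_{e_1>\dots>e_s\ge0}\ \prod_{p=1}^s\eta_p^{e_p}\Bigg]
=\prod_{p=1}^s\frac1{1-\eta_p}
\prod_{1\le p<q\le s}\frac{(X_q-X_p)K_{pq}}{X_pX_q\overline K_{pq}}.
$$
\end{lem}

{\it Proof.} We use induction on $s$, the case $s=0$ being trivial. The inner
sum is $\eta_1\cdots\eta_{s-1}/(1-\eta_1\cdots\eta_s)$ times the corresponding
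sum for $s-1$. Group the permutations according to the variable $X_j$ in the
last position, apply the induction hypothesis, and divide by the right-hand
side. It remains to show that
\begin{equation}\label{step}
\sum_{j=1}^s(1-\eta_j)\prod_{p\ne j}
\frac{\eta_pV_{pj}X_pX_j\overline K_{pj}}{(X_j-X_p)K_{pj}}=1-\eta_1\cdots\eta_s.
\end{equation}
Let $\tau_p=V_{pp}/(1-X_p)$. Clearing denominators, one checks that
$$
\tau_j-\tau_p=\frac{(X_j-X_p)K_{pj}}{(1-X_j)(1-X_p)},\qquad
\tau_j-\eta_p\tau_p=\frac{\eta_pV_{pj}X_pX_j\overline K_{pj}}{(1-X_j)(1-X_p)}.
$$
Therefore \eqref{step} is the case $\tau=0$ of the partial fraction expansion
$$
\prod_{p=1}^s\frac{\tau-\eta_p\tau_p}{\tau-\tau_p}
=1+\sum_{j=1}^s\frac{(1-\eta_j)\tau_j}{\tau-\tau_j}
\prod_{p\ne j}\frac{\tau_j-\eta_p\tau_p}{\tau_j-\tau_p}.\qed
$$

\section{Derivation of the weighted operator formula}\label{derivation}

The quotients $K_{pq}/\overline K_{pq}$ keep the product in
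Lemma~\ref{littlewood} from being a Vandermonde product. The next lemma
exchanges them for factors that involve at most one of $X_1,\dots,X_s$ each.

\begin{lem}\label{exchange}
For $0\le s\le m$,
$$
\prod_{p\le s}\frac1{\overline K_{pp}}\prod_{p<q\le s}\frac{K_{pq}}{\overline K_{pq}}
\equiv Q^{-s}\prod_{q>s}\frac{Q}{Q+z_q}\prod_{s<p<q}\frac1{I_{pq}}
\prod_{p\le s<q}\frac1{U_{pq}},
$$
where all indices lie in $\{1,\dots,m\}$.
\end{lem}

{\it Proof.} The definitions of $U$ and $I$ and the symmetry of $K$ give
$$
\frac{K_{pq}}{\overline K_{pq}}=\frac{U_{pq}U_{qp}}{I_{pq}}.
$$
Multiplying the congruences $\prod_qU_{pq}\equiv1$ for $p\le s$, we obtain
$$
\prod_{p<q\le s}U_{pq}U_{qp}\equiv\prod_{p\le s}\frac1{U_{pp}}\prod_{p\le s<q}\frac1{U_{pq}}.
$$
In the same way, the last two congruences in \eqref{trivial} give
$$
\prod_{p\le s}I_{pp}\prod_{p<q\le s}I_{pq}^2\prod_{p\le s<q}I_{pq}\equiv1
\equiv\prod_{p<q\le s}I_{pq}\prod_{p\le s<q}I_{pq}\prod_{s<p<q}I_{pq},
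$$
and so
$$
\prod_{p<q\le s}\frac1{I_{pq}}\equiv\prod_{p\le s}I_{pp}\prod_{s<p<q}\frac1{I_{pq}}.
$$
Since $K(X^{-1},X)=Q+z(X)$, the factors that depend on a single index $p\le s$
combine to
$$
\frac{I_{pp}}{U_{pp}\overline K_{pp}}=\frac{U(X_p^{-1},X_p)}{\overline K_{pp}}
=\frac1Q\Big(1+\frac{z_p}Q\Big).
$$
Finally, $\prod_{p\le s}(1+z_p/Q)\equiv\prod_{q>s}Q/(Q+z_q)$ by \eqref{trivial}. \qed

\medskip

{\it Proof of Theorem~\ref{weighted}.} For $f\in\mathcal R$, let $\mathcal L(f)$
be the value at the point $(d,\dots,d,k_1,\dots,k_r)$ of the polynomial obtained
by applying $f\prod_{i=1}^m(1+cX_i)^\eps$ to $D_n$. It depends only on the
congruence class of $f$. As $D_n$ is antisymmetric and the first $s$ coordinates
of the point are equal,
\begin{equation}\label{Lasym}
\mathcal L(\asym_sf)=s!\,\mathcal L(f).
\end{equation}

The bottom row of a triangle that we count is
$(d-e_1,\dots,d-e_s,k_1,\dots,k_r)$ for some $e_1>\dots>e_s\ge0$. A triangle with
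this bottom row is $d$-frozen if and only if, for each $p\le s$, the entries
$a_{n,p},\dots,a_{n-e_p,p}$ exist and are equal. Indeed, the definition forces
these equalities one after the other from the bottom, and all other entries
$a_{i,j}$ are at least $d-n+i$ by monotonicity.

We write $P^{\#\text{ long diagonals}}$ as $\sum_S(P-1)^{|S|}$, where $S$ runs
over the sets of long diagonals. To require that the diagonals in a given set
$S\subseteq\{1,\dots,s\}$ are long is to increase the exponent $e_p$ in
Lemma~\ref{tree} by one for $p\in S$. The exponents are still weakly decreasing
after this change. Thus Lemma~\ref{tree} shows that $\gamma_{P,Q}=\mathcal L(f)$,
where
$$
f=\prod_{p\le s}\big(1+(P-1)y(X_p)\big)\prod_{1\le p<q\le m}W_{pq}
\sum_{e_1>\dots>e_s\ge0}\ \prod_{p\le s}\eta_p^{e_p}.
$$
The sum converges in $\mathcal R$, because $\eta_p$ has no constant term.

Apart from this sum and the factors $V_{pq}$ with $p<q\le s$, the expression is
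symmetric in $X_1,\dots,X_s$. We apply Lemma~\ref{littlewood} together with the
identities
$$
\frac{1+(P-1)y(X_p)}{1-\eta_p}=\frac{PX_p^{-1}+Q-P}{\overline K_{pp}},\qquad
(X_p^{-1}+X_q^{-1}-w)\frac{X_q-X_p}{X_pX_q}=A_p-A_q,
$$
and find
$$
\asym_sf=\prod_{p\le s}\frac{PX_p^{-1}+Q-P}{\overline K_{pp}}
\prod_{p<q\le s}(A_p-A_q)\frac{K_{pq}}{\overline K_{pq}}
\prod_{p\le s<q}W_{pq}\prod_{s<p<q}W_{pq}.
$$
We have $\prod_{p<q\le s}(A_p-A_q)=\asym_s\prod_{p\le s}A_p^{s-p}$. Hence
Lemma~\ref{exchange} gives $\asym_sf\equiv\asym_s\widetilde f$, with
$$
\widetilde f=Q^{-s}\prod_{q>s}\frac Q{Q+z_q}\prod_{s<p<q}\frac{W_{pq}}{I_{pq}}
\prod_{p\le s<q}\frac{W_{pq}}{U_{pq}}\prod_{p\le s}(PX_p^{-1}+Q-P)A_p^{s-p}.
$$
By \eqref{Lasym}, $\gamma_{P,Q}=\mathcal L(\widetilde f)$. The theorem follows
when the last product and the factors $(1+cX_i)^\eps$ are moved into the rows of
$D_n$. \qed

\section{Reduction of the determinant}\label{evaluation}

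In this section $P=Q=1$. We write $T=E_k^{-1}$, so that $A=A(E_k)=T(T-1)$ and
$z=z(E_k)=T-2+T^{-1}$, and we set $\kappa=d-r-1$. We regard $g_i=g_i(\kappa-k)$
as a polynomial in $k$. Then
\begin{equation}\label{g}
g_i=(2T-1)\binom{\kappa-k-i-1}{i},\qquad Ag_i=g_{i-1},\qquad
A^hg_i\big|_{k=\kappa}=\delta_{h,i},
\end{equation}
where $g_{-1}=0$. The first identity is a direct computation, the second follows
from it by Pascal's rule, and the third holds because $g_i$ vanishes at
$k=\kappa$ for $i\ge1$.

Our aim is to show that the $\psi_e$ arise from the $\phi_e$ by column
operations. For this we need a truncated version of the companion to Bailey's
cubic transformation found by Gessel and Stanton~\cite{GS}. We use the notation
$(\alpha)_h=\alpha(\alpha+1)\cdots(\alpha+h-1)$.

\begin{lem}\label{cubic}
Let $j,\mu\ge0$ be integers and $N=\mu+3j$. There is a formal power series $G$
with constant term $1$ such that
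$$
\sum_{t=0}^j\beta_{j,t}(\mu)\,\xi^t
=\Big(1-\frac\xi2\Big)(1+\xi)^{N-1/2}\,G\Big(\frac{\xi^2}{(1+\xi)^3}\Big)+O(\xi^{2j+1}).
$$
\end{lem}

{\it Proof.} Put $\rho=-j$, $\sigma=j-N$ and
$\alpha=\rho+\sigma-\frac12=-N-\frac12$, and let
$$
G(J)=\sum_{h\ge0}\frac{(\alpha+1)_{3h}}{4^h\,h!\,(\rho+\frac12)_h(\sigma+\frac12)_h}J^h.
$$
For $C\ne0$ we have
$[\xi^u](1-\frac\xi2)(1+\xi)^{-C-1}=(-1)^u\frac{(C)_u}{u!}\frac{2C+3u}{2C}$.
We use this with $C=\alpha+3h$ and $u=t-2h$. The coefficient of $\xi^t$ in the
product on the right-hand side of the lemma is then
\begin{equation}\label{coefficient}
(-1)^t\,\frac{2\alpha+3t}{2\alpha}\,\frac{(\alpha)_t}{t!}
\sum_{h=0}^b\frac{(-b)_h\,(b-t+\frac12)_h\,(\alpha+t)_h}
{h!\,(\rho+\frac12)_h\,(\sigma+\frac12)_h},\qquad b=\lfloor t/2\rfloor.
\end{equation}
The sum is a terminating balanced ${}_3F_2$-series. By the Pfaff--Saalsch\"utz
summation it is equal to
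$$
\frac{(\rho+t-b)_b\,(\sigma+t-b)_b}{(\rho+\frac12)_b\,(\sigma+\frac12)_b}.
$$
For $t\le2j$ we have $(2\rho)_t=2^t(\rho)_{t-b}(\rho+\frac12)_b\ne0$, and
likewise for $\sigma$. So the sum is
$4^t(\rho)_t(\sigma)_t/((2\rho)_t(2\sigma)_t)$. Consequently
\eqref{coefficient} agrees with \eqref{beta} for $t\le j$, and it vanishes for
$j<t\le2j$. \qed

\begin{lem}\label{psi}
Let $e=2j+\eps$ with $j\ge0$. Then $\psi_e-\phi_e$ is a linear combination of
$\phi_{e-2},\phi_{e-4},\dots$. Moreover, the value of $A^h\psi_e$ at $k=\kappa$
is zero for $h<j$, and it is $\beta_{j+\eps,j+\eps}(\mu)$ for $h=j$.
\end{lem}

{\it Proof.} The second assertion is immediate from \eqref{g}. For the first,
suppose that $\eps=0$, so that $\mu=x-\kappa$. With $N=\mu+3j$, \eqref{g} gives
$$
\psi_{2j}=\sum_{t=0}^j\beta_{j,t}(\mu)A^tg_{2j},\qquad A^{2j+1}g_{2j}=0,\qquad
g_{2j}=(2T-1)T^{-N-1}\phi_{2j}.
$$
As power series in $T-1$, we have
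$$
1+A=T(1+z),\qquad A^2=T^3z,\qquad
\Big(1-\frac A2\Big)(2T-1)=T^{3/2}(1-2z)\Big(1+\frac z4\Big)^{1/2}.
$$
We apply Lemma~\ref{cubic} with $\xi=A$. The powers of $T$ cancel, and we obtain
$$
\psi_{2j}=(1-2z)\Big(1+\frac z4\Big)^{1/2}(1+z)^{N-1/2}\,
G\Big(\frac z{(1+z)^3}\Big)\phi_{2j}.
$$
The operator is a power series in $z$ with constant term $1$. The assertion
follows, because $z\phi_e=\phi_{e-2}$.

Now let $\eps=1$, so that $\mu=(x-1)-\kappa$. Denote by $\phi'_i$ the polynomial
$\phi_i$ with $x-1$ in place of $x$. The computation just made shows that
$\psi_{2j+2}-\phi'_{2j+2}$ is a linear combination of
$\phi'_{2j},\dots,\phi'_0$. It remains to apply $A$, since
$A\psi_{2j+2}=\psi_{2j+1}$ by \eqref{g} and $A\phi'_{2i}=\phi_{2i-1}$ by
\eqref{pascal}. \qed

\medskip

{\it Proof of Theorem~\ref{main}.} For $Q=1$ we have $U(X,Y)=XW(X,Y)$. Hence
$$
\frac{W(X,Y)}{U(X,Y)}=X^{-1},\qquad
\frac{W(X,Y)}{I(X,Y)}=\frac1{W(X^{-1},Y)}=\frac{X}{(1+Y(X-1))(1+Y^{-1}(X-1))}.
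$$
So Theorem~\ref{weighted} expresses $\gamma$ as the product of operators in
Theorem~\ref{main}, applied to
$$
\det\begin{pmatrix}
\big((A^{s-i}\phi_{n+1-2j})(\kappa)\big)_{1\le i\le s,\;1\le j\le m}\\[1mm]
\big(\phi_{n+1-2j}(k_i)\big)_{1\le i\le r,\;1\le j\le m}
\end{pmatrix}.
$$
Here $n+1-2j=2(m-j)+\eps$. By Lemma~\ref{psi}, we may replace every $\phi_e$ by
$\psi_e$ without changing the determinant. After that, the entry in row $i\le s$
and column $j$ is zero for $j<r+i$, and it is $\beta_{s-i+\eps,s-i+\eps}(\mu)$
for $j=r+i$. Thus the determinant is
$$
(-1)^{rs}\prod_{j=\eps}^{s-1+\eps}\beta_{j,j}(\mu)\;
\det_{1\le i,j\le r}\psi_{n+1-2j}(k_i).
$$
Since $\beta_{0,0}=1$ and $s-1+\eps=\lfloor n/2\rfloor-r$, the theorem follows. \qed

\section{From the operator formula to alternating sign trapezoids}\label{trapezoids}

{\it Proof of Theorem~\ref{trap} (1) and (2).} We use the usual correspondence
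by partial column sums, as in \cite[Section~2]{H}. In a vertically symmetric
$(2m,\ell)$-alternating sign trapezoid, the central column has no zero, because
the row sums are odd. So it is $(1,-1,\dots,1,-1)$. Number the columns to its
left by $1,\dots,x$, where $x=2m+\mu-1$. In this half, row $i$ starts in column
$i$, the top row is zero, and the row sums are $0,1,0,1,\dots$.

For $1\le i\le n=2m-1$, record the columns of this half whose entries in the
first $i+1$ rows add up to $1$. The alternating sign conditions say precisely
that these sets are the rows of a halved monotone triangle. The shape of the
trapezoid says that this triangle is $d$-frozen with $d=2m$. The condition on
the central columns says that no entry of the bottom row exceeds $d$. Under this
bijection, the $-1$s correspond to the special entries, and the columns with sum
$1$ and bottom entry $0$ correspond to the long diagonals.

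We are therefore in the case $r=0$, $\eps=0$ and $x-d=\mu-1$, and (1) follows
from Theorem~\ref{main}. For (2), observe that every polynomial $f$ satisfies
$$
\big(f(E^{-1})\phi_{2j}\big)(d)=[t^{2j}]\,(1+t)^{\mu-1+j}f(1+t).
$$
For $X^{-1}=1+t$ we have $A(X)=t(Q+t)$ and $PX^{-1}+Q-P=Q+Pt$. So (2) is
Theorem~\ref{weighted}, with the order of the rows and of the columns
reversed. \qed

\medskip

For $P=Q=1$ the determinant in (2) is $\det\binom{\mu+i+j}{2j-i}$. The agreement
of (1) and (2) recovers its evaluation by Mills, Robbins and Rumsey~\cite{MRR}.

It remains to find the same determinant for alternating sign matrices. The
passage from an antisymmetrizer to a determinant in the next proof follows
Fischer and H\"ongesberg~\cite{FH}.

\begin{lem}\label{vsasm}
Let $Q$ mark the $-1$s to the left of the central column. The generating
function of vertically symmetric $(2m+1)\times(2m+1)$ alternating sign matrices
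is
$$
Q^{-m}\det_{0\le i,j\le m-1}\Big([t^{2j-i}]\,(1+t)^j(Q+t)^{i+1}\Big).
$$
\end{lem}

{\it Proof.} Reading the first $m$ columns as rows identifies these matrices
with the ordinary monotone triangles with bottom row $(2,4,\dots,2m)$, and the
$-1$s with the special entries; see \cite[Section~2]{FH}. The generating
function of monotone triangles with bottom row $k_1<\dots<k_m$ is
\begin{equation}\label{typeA}
\prod_{p<q}V(E_{k_p},E_{k_q})\det_{1\le i,j\le m}\binom{k_i}{j-1}.
\end{equation}
This is known~\cite{F10}. It also follows by induction from Lemma~\ref{row}:
take $H=\prod_{p<q}V(E_{l_p},E_{l_q})\det_{1\le i,j<m}\big(-\binom{l_i}{j}\big)$,
expand the determinant in \eqref{typeA} along its first column, and use
$V(X,1)=1+cX$ and $V(1,X)=c+X$.

We use twice the standard fact that, for power series $f_0,\dots,f_{m-1}$,
\begin{equation}\label{limit}
\frac{\det_{1\le i,j\le m}f_{i-1}(t_j)}{\prod_{p<q}(t_q-t_p)}
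\bigg|_{t_1=\dots=t_m=0}=\det_{0\le i,j\le m-1}\big([t^j]f_i(t)\big).
\end{equation}
Applied to powers of $1+t$, it shows that \eqref{typeA} is the value at
$X_1=\dots=X_m=1$ of
$$
\frac{\asym_m\big[\prod_iX_i^{k_i}\prod_{p<q}V_{pq}\big]}{\prod_{p<q}(X_q-X_p)}.
$$
By translation invariance we may take $k_i=2i-m-1$, so that
$\prod_iX_i^{k_i}=\prod_{p<q}X_q/X_p$. Put $B_p=A(X_p^{-1})$. Multiplying
numerator and denominator by $\prod_{p<q}(1-X_p^{-1}X_q^{-1})$ turns the
quotient into
\begin{equation}\label{quotient}
\frac{\asym_m\prod_{p<q}(B_q-A_p)}{\prod_{p<q}(z_q-z_p)}.
\end{equation}
Next, by \cite[Lemma~3.2]{FH},
$$
\asym_m\prod_{1\le p\le q\le m}(B_q-A_p)=\det_{1\le i,j\le m}(B_j^i-A_j^i).
$$
(Indeed, let $\omega(u)=\prod_p(u-A_p)$. Grouping the permutations by the last
variable and using induction gives this determinant with
$\omega(B_j)=\omega(B_j)-\omega(A_j)$ in the last row, and row operations
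complete the argument.)

Write $T=X^{-1}$. Then $A(X)-A(X^{-1})=(T-T^{-1})(Q+z)$, where $z=z(X)$. Thus,
by \eqref{limit} in the variables $z_j$, the value of \eqref{quotient} at
$X_1=\dots=X_m=1$ is
$$
Q^{-m}\det_{0\le i,j\le m-1}
\Big([z^j]\,\frac{A(X)^{i+1}-A(X^{-1})^{i+1}}{T-T^{-1}}\Big).
$$
The Chebyshev expansion
$(T^v-T^{-v})/(T-T^{-1})=\sum_j\binom{v+j}{2j+1}z^j$ for $v\ge0$ implies that
$$
[z^j]\,\frac{f(T)-f(T^{-1})}{T-T^{-1}}=[t^{2j+1}]\,(1+t)^jf(1+t)
$$
for every polynomial $f$. We take $f(T)=\big((T-1)(T+c)\big)^{i+1}$, for which
$f(1+t)=t^{i+1}(Q+t)^{i+1}$, and the lemma follows. \qed

\medskip

{\it Proof of Theorem~\ref{trap} (3).} For $\ell=3$ and $P=1$, the expression in
Theorem~\ref{trap}~(2) is the one in Lemma~\ref{vsasm}. So the number $\nu$ of
$-1$s to the left of the central column has the same generating function on both
families. In both families the central column contains $m$ entries $-1$, so that
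the total number of $-1$s is $2\nu+m$. \qed

\end{document}
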